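# Rare-event simulation for random walks without tail assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be a sum of $n$ i.i.d. real random variables and let $p=\mathbb P(S_n>a)$. Gudmundsson and Hult constructed an estimator of $1/p$ with vanishing normalized variance. They assume a one-big-jump condition and a Markov chain started in stationarity. We remove both assumptions. For every step distribution and every threshold, we obtain exact samples of the conditioned walk and unbiased estimators of both $p$ and $1/p$ with vanishing normalized variance. The total expected time is $O(n)+\tilde O(L^2)$, where $L=\max\{1,\log(1/p)\}$. We also estimate $p$ to any fixed relative accuracy in time $\tilde O((nL)^{1/3}+L^2)$, using $\tilde O((nL)^{1/3}+L)$ evaluations of the distribution and quantile functions. This number of evaluations is optimal up to logarithmic factors.

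## 1. Introduction

Let $Y_1,\dots,Y_n$ be i.i.d. with distribution function $F$ and quantile function $Q(v)=\inf\{x:F(x)\ge v\}$. Put
$$S_n=Y_1+\dots+Y_n,\qquad p=\mathbb P(S_n>a)>0,\qquad L=\max\{1,\log(1/p)\}.$$

### 1.1 Previous results

Gudmundsson and Hult [1, Theorem 4.5] consider nonnegative steps with a density, and thresholds $a_n$ satisfying
$$\mathbb P(S_n>a_n)\,/\,\mathbb P(\max_i Y_i>a_n)\to1.\tag{1}$$
They run a Gibbs sampler for the conditioned walk, at cost of order $n$ per sweep. In stationarity, their estimator $\hat q$ of $1/p$ is unbiased and $p^2\operatorname{Var}\hat q\to0$. Their bound on convergence to stationarity has minorization constant $p/n!$.

Condition (1) is restrictive. For a regularly varying tail of index $\alpha>1$ and $a_n=tn$ with $t>\mathbb EY_1$, the classical asymptotics (see [2]) show that the ratio tends to $(t/(t-\mathbb EY_1))^\alpha$. So (1) fails in this basic case, contrary to a remark in [1].

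Other estimators with bounded or vanishing relative error also need tail assumptions. They cover:

- regularly varying tails with fixed $n$ [3, 4, 5];
- regularly varying tails with growing $n$ [6, 7];
- a fixed subexponential law with a light-tailed number of steps [8];
- light-tailed sums [9].

For general integer-valued summands given by oracles, Li and Shi [10] approximate $p$ to relative error $\varepsilon$ in time $O(n^3\varepsilon^{-2}\log^2(1/\Delta)\log C)$. Here $\Delta\le p$, $C$ bounds the values, and the summands need not be identically distributed. In the i.i.d. case, a routine combination of repeated squaring with the sparsification of [11] gives time $\tilde O(n^2L^2/\varepsilon^2)$.

Faster algorithms are known for two different problems. Counting knapsack solutions concerns non-identical two-point summands and can now be done in almost linear time [12, 13, 14]. The fast self-convolution algorithms of [15, 16] allow an error in the threshold, which gives no relative guarantee at a prescribed $a$.

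### 1.2 New results

We count exact real arithmetic operations, comparisons, exp, log, uniform random draws, table look-ups, and evaluations of $F$ or $Q$, each at unit cost. Evaluations of $F$ or $Q$ are called *queries*. They are the primitives used to implement the Gibbs sampler of [1] by inversion.

The notation $\tilde O$ hides a fixed power of $\log(2nL/\varepsilon)$. **All implied constants are absolute, and the algorithms are not given $L$.**

**Theorem 1.** Let $F,n,a$ be arbitrary with $p>0$, and let $0<\varepsilon\le1$. A deterministic set-up, taking time
$$\tilde O\big(\sqrt{nL}/\varepsilon+L^2/\varepsilon^4\big),$$
produces a number $\bar p\in[p,(1+\varepsilon)p]$ and a randomized *trial* with the following properties.

1. A trial takes time $O(n)$ and succeeds with probability exactly $p/\bar p$.
2. A successful trial returns an exact sample of $(Y_1,\dots,Y_n)$ conditioned on $S_n>a$.

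Consequently, for each $T\ge1$, further expected time $O(nT)$ yields unbiased estimators $\hat p_T$ of $p$ and $\hat q_T$ of $1/p$ with
$$p^{-2}\operatorname{Var}\hat p_T\le\varepsilon/T,\qquad p^2\operatorname{Var}\hat q_T\le\varepsilon/T.$$

**Corollary.** For any sequences of laws $F_n$ and thresholds $a_n$ with $p_n>0$, both $p_n$ and $1/p_n$ have unbiased estimators with vanishing normalized variance and total expected cost $O(n)+\tilde O(L_n^2)$. If $L_n\le n^{1/11}$, normalized variance at most $n^{-1/5}$ is attained at total expected cost $O(n)$.

Thus the conclusion of [1, Theorem 4.5] is attained without (1), positivity, a density or stationarity. For polynomially small $p_n$, the whole cost is of the order of one Gibbs sweep.

If unbiasedness is not required, the cost can be far below that of simulating one path.

**Theorem 2.** For arbitrary $F,n,a$ with $p>0$ and $\varepsilon,\beta\in(0,1]$, a randomized algorithm does the following with probability at least $1-\beta$. It returns a number in $[p/(1+\varepsilon),(1+\varepsilon)p]$, using
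$$\tilde O\big((nL/\varepsilon^2)^{1/3}+L/\varepsilon^2\big)\text{ queries and }\tilde O\big((nL/\varepsilon^2)^{1/3}+L^2/\varepsilon^4\big)\text{ time.}$$
Here $\tilde O$ also hides a power of $\log(2/\beta)$.

**Theorem 3.** There are absolute constants $c_1,\Lambda_0>0$ with the following property. Let $n\ge2$, $\Lambda\ge\Lambda_0$ and $0<\varepsilon\le1$. Suppose a randomized algorithm makes at most $q$ queries and, on every instance with $L\le\Lambda$, approximates $p$ within a factor $1+\varepsilon$ with probability at least $2/3$. Then:

1. $q\ge c_1\Lambda/\log\Lambda$.
2. If $\varepsilon\ge e^{-\Lambda/4}$ and $n\ge\Lambda^2/\varepsilon$, then $q\ge c_1(n\Lambda/\varepsilon^2)^{1/3}$.

For fixed $\varepsilon$, the remaining range $n<\Lambda^2/\varepsilon$ has $(n\Lambda)^{1/3}=O(\Lambda)$. Hence, for fixed $\varepsilon$, every $n\ge2$ and all sufficiently large $L$, **the worst-case query complexity is $(nL)^{1/3}+L$ up to logarithmic factors.**

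Estimators tailored to special tails can have cost independent of $L$. Theorem 3 shows that a universal algorithm cannot. We do not claim that the term $L^2/\varepsilon^4$ in the running time is optimal, and we do not analyse bit complexity.

### 1.3 Method and credit

We add the steps along a binary tree and round each partial sum. The main new ingredient is Lemma 3. It shows that an arbitrary law can be rounded to $\tilde O(L/\varepsilon^2)$ atoms so that, after a deterministic shift, the tails of its $N$-fold convolution are preserved in relative terms down to level $p$. The number of atoms depends only polylogarithmically on $N$.

Several ideas come from earlier work. Rounding followed by rejection is Dyer's scheme [12], and sparsified convolution along a tree appears in [11, 13]. Mean-corrected discretization is used in [15, 16]. The change of measure in Lemma 1 is a form of hazard-rate twisting [17]. Lemma 2 is a relative-error version of the argument behind the Kolmogorov–Rogozin inequality. Splitting a law into a bulk and a rare part goes back to Kolmogorov's uniform limit theorems. Section 5 uses the adaptive stratification idea for monotone integrands from [18].

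## 2. Compressing a distribution

In Sections 2 and 3, fix $\delta\in(0,1]$ and $\ell\ge1$, and put
$$K=576\,\ell/\delta^2.$$
In these two sections $\tilde O$ hides powers of the logarithms of $\ell$, $1/\delta$, the number of summands and the input size.

For random variables with values in $(-\infty,\infty]$, write $A\preceq_k B$ if
$$\mathbb P(A>x)\le e^{k\delta}\big(\mathbb P(B>x)+ke^{-\ell}\big)\quad\text{for all }x\in\mathbb R.$$
Three rules follow directly from the definition.

- If $A\preceq_jB$ and $B\preceq_kC$, then $A\preceq_{j+k}C$.
- The relation is preserved by adding an independent real random variable to both sides.
- If $A\le B$ outside an event of probability at most $e^{-\ell}$, then $A\preceq_1B$.

Given a finite set of real *knots*, let $\rho(x)$ be the least knot that is at least $x$. If there is none, put $\rho(x)=\infty$.

We use the Chernoff and Hoeffding inequalities. We also use the following bound for independent standard exponential variables [19, Lemma 1]:
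$$\mathbb P\big(E_1+\dots+E_k>k+\sqrt{2k\ell}+\ell\big)\le e^{-\ell}.\tag{2}$$
Throughout, $U_1,U_2,\dots$ are independent and uniform on $(0,1)$.

**Lemma 1 (rounding on the hazard scale).** Let $\varphi:(0,1)\to\mathbb R$ be nondecreasing, let $X_i=\varphi(U_i)$, and let $N\ge1$. By evaluating $\varphi$ at $\tilde O(\sqrt{\ell(N+\ell)}/\delta)$ explicit points, one obtains knots such that
$$\sum_{i\le k}\rho(X_i)\preceq_2\sum_{i\le k}X_i\qquad\text{for all }k\le N.$$
This remains true if further knots are added.

*Proof.* Put $\psi(t)=\varphi(1-e^{-t})$, so that $X_i=\psi(E_i)$ with $E_i$ standard exponential. Define
$$D=\sqrt{2N\ell}+\ell,\qquad\gamma=\frac{\delta}{3D},\qquad\eta=\frac{\delta}{3N},\qquad\tau(t)=(1+\gamma)t+\eta.$$
Let $t_0=0$ and $t_{j+1}=\tau(t_j)$. Stop at the first $m$ with $t_m\ge\ell+\log N$. Since $t_j\ge\eta(1+\gamma)^{j-1}$ for $j\ge1$, we have $m=\tilde O(1/\gamma)$. The knots are $\psi(t_1),\dots,\psi(t_m)$.

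If $t_j<E_i\le t_{j+1}$ with $j<m$, then $\rho(X_i)\le\psi(t_{j+1})\le\psi(\tau(E_i))$. Also $\mathbb P(\max_{i\le k}E_i>t_m)\le e^{-\ell}$. Hence
$$\sum_{i\le k}\rho(X_i)\preceq_1\sum_{i\le k}\psi(\tau(E_i)).$$

Consider the density of the law of $(\tau(E_i))_{i\le k}$ with respect to that of $(E_i)_{i\le k}$. At the point $(\tau(E_i))_{i\le k}$, its logarithm is
$$\gamma\sum_iE_i+k\eta-k\log(1+\gamma)\le\gamma\Big(\sum_iE_i-k\Big)+N\eta+\frac{N\gamma^2}{2}.$$
By (2), outside an event of probability at most $e^{-\ell}$, each of the three terms on the right is at most $\delta/3$. Therefore $\sum_i\psi(\tau(E_i))\preceq_1\sum_i\psi(E_i)$, which proves the claim. Adding knots can only decrease $\rho$. ∎

In the next two lemmas, $Q$ is the quantile function of an arbitrary real law. Let $X_i=Q(U_i)$ and $S=\sum_{i\le N}X_i$. For $0<u\le1/4$ put
$$I_u=[Q(u),Q(1-u)],\qquad R_u=Q(1-u)-Q(u).$$

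**Lemma 2 (stability under shifts).** If $Nu\ge K$, then
$$S+\frac{\delta}{24}R_u\sqrt{Nu/\ell}\ \preceq_2\ S.$$

*Proof.* Put $\nu=Nu$, $r=\lceil\delta\sqrt{\nu/\ell}/24\rceil$ and $z=3\sqrt{\ell/\nu}$. Since $\nu\ge K$,
$$r\le\frac{\delta}{12}\sqrt{\nu/\ell}\le\sqrt{\nu\ell},\qquad z\le\frac18.$$
Call an index $k$ *high* if $U_k>1-u$ and *low* if $U_k<u$. Let $\pi(i,j)$ be the probability that there are $i$ high and $j$ low indices. Call $(i,j)$ *typical* if $i\le\nu+2\sqrt{\nu\ell}$ and $j\ge\nu-2\sqrt{\nu\ell}$. By Chernoff's bounds, the atypical pairs have total probability at most $2e^{-\ell}$.

For a typical pair we have $j-r\ge\nu(1-z)>0$, and the multinomial formula gives
$$\frac{\pi(i,j)}{\pi(i+r,j-r)}=\frac{(i+r)!\,(j-r)!}{i!\,j!}\le\Big(\frac{1+z}{1-z}\Big)^r\le e^{4zr}\le e^\delta.$$

Given the counts, $S$ is distributed as a sum of independent high, low and middle variables. Replacing $r$ low variables by high ones increases the sum by at least $rR_u$. Hence
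$$\mathbb P(S+rR_u>x\mid i,j)\le\mathbb P(S>x\mid i+r,j-r).$$
Multiply by $\pi(i,j)$ and sum over typical pairs. The map $(i,j)\mapsto(i+r,j-r)$ is injective, so
$$\mathbb P(S+rR_u>x)\le e^\delta\,\mathbb P(S>x)+2e^{-\ell}.$$
The shift in the statement is at most $rR_u$. ∎

**Lemma 3 (compression).** For any real law and any $N\ge1$, one can construct $\tilde O(\ell/\delta^2)$ knots, a bounded function $\xi$ with $0\le\xi(x)\le\rho(x)-x$, and a number $h\ge0$. The construction takes $\tilde O(\ell/\delta^2)$ operations and evaluations of $Q$. If $h=0$, then $\xi\equiv0$. Define
$$S'=\sum_{i\le N}\rho(X_i),\qquad\Xi=\sum_{i\le N}\xi(X_i),\qquad\mu=\mathbb E\xi(X_1),\qquad c=N\mu-h.$$
If $h>0$, put $\lambda=2\ell/h$ and $W=e^{\lambda(c-\Xi)}$. If $h=0$, put $W=0$. Then:

- **(a)** $S+h\preceq_2S$.
- **(b)** $S'-c\preceq_8S$.
- **(c)** $\mathbb EW\le e^{-\ell}$, and $S\le S'-c$ whenever $W<1$.

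If the law has finite support, we also include its largest atom as a knot, so that $\rho(X_i)<\infty$.

*Proof.* If $N<4K$, use the knots of Lemma 1, with $\xi\equiv0$ and $h=0$. All claims are then immediate. Assume from now on that $N\ge4K$.

*Construction.* Let $\mathcal U=\{2^{-j}:j\ge2,\ N2^{-j}\ge K\}$. Put $J=|\mathcal U|\le\log_2N$ and $u_0=\min\mathcal U$, so that $K\le Nu_0<2K$. Define
$$s=\max_{u\in\mathcal U}\sqrt u\,R_u,\qquad h=\frac{\delta s}{24}\sqrt{N/\ell},\qquad M=\lceil96\sqrt J\,\ell/\delta\rceil.\tag{3}$$
Lemma 2, applied at a maximizing $u$, proves (a).

Call an index $i$ *exceptional* if $U_i\notin[u_0,1-u_0]$. Conditionally on being exceptional, $X_i$ has the law of $\varphi(U_1)$, where
$$\varphi(v)=\begin{cases}Q(2u_0v),&v\le1/2,\\ Q(1-2u_0(1-v)),&v>1/2.\end{cases}$$
This function is nondecreasing. Take the following knots:

- the knots of Lemma 1 for $\varphi$ and $\lceil8K\rceil$ summands;
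- for each $u\in\mathcal U$, $M+1$ equally spaced points of $I_u$, including its endpoints.

There are $\tilde O(\ell/\delta^2)$ of them. Set $\xi(x)=\rho(x)-x$ on $I_{u_0}$ and $\xi(x)=0$ elsewhere. If $h=0$, then $I_{u_0}$ is a single knot, so $\xi\equiv0$.

*Exceptional indices.* An exceptional $X_i$ lies outside $I_{u_0}$ or at one of its endpoints, so $\xi(X_i)=0$. Therefore
$$S'-\Xi=\sum_{i\text{ not exceptional}}X_i+\sum_{i\text{ exceptional}}\rho(X_i).$$
The number of exceptional indices is binomial with mean less than $4K$. It exceeds $8K$ with probability at most $e^{-4K/3}\le e^{-\ell}$. Otherwise, condition on the exceptional set and on the remaining variables, and apply Lemma 1. This gives
$$S'-\Xi\preceq_3S.\tag{4}$$
If $h=0$, the proof is complete. Assume $h>0$.

*The bulk.* On $I_u$ we have $\xi\le R_u/M\le s/(M\sqrt u)$. With the convention $I_{1/2}=\varnothing$, the sets $I_u\setminus I_{2u}$ for $u\in\mathcal U$ partition $I_{u_0}$, and $\mathbb P(X_1\notin I_{2u})\le4u$. Hence
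$$\mathbb E\xi(X_1)^2\le4Js^2/M^2.$$
Since $\lambda=48\ell^{3/2}/(\delta s\sqrt N)$ and $Nu_0\ge K$, we obtain
$$0\le\lambda\xi\le\frac{2\ell}{M}\le1,\qquad N\lambda^2\,\mathbb E\xi(X_1)^2\le\frac{96^2J\ell^3}{\delta^2M^2}\le\ell.$$
The inequality $e^y\le1+y+y^2$ for $|y|\le1$ now gives, for both signs,
$$\mathbb E\exp\big(\pm\lambda(\Xi-N\mu)-\lambda h\big)\le e^{\ell-2\ell}=e^{-\ell}.\tag{5}$$

With the minus sign, (5) says that $\mathbb EW\le e^{-\ell}$. If $W<1$, then $\Xi>c$, so $S\le S'-\Xi\le S'-c$. This proves (c).

With the plus sign, (5) shows that $\Xi\le N\mu+h$ outside an event of probability at most $e^{-\ell}$. Using (4), and then (a) twice, we get
$$S'-c\ \preceq_1\ S'-\Xi+2h\ \preceq_3\ S+2h\ \preceq_4\ S.$$
This proves (b). ∎

## 3. An envelope for a finitely supported law

Put $d=2\lceil\log_2n\rceil+2$.

**Proposition 4.** Let $X_1,\dots,X_n$ be i.i.d. with a law $G$ given as a list of $m_0$ real atoms and their masses, and let $a\in\mathbb R$. In deterministic time $\tilde O(m_0+\ell^2/\delta^4)$ one can construct a function $g=g(X_1,\dots,X_n)$ and compute $\mathbb Eg$, such that
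$$g\ge\mathbf 1\Big\{\sum_iX_i>a\Big\},\qquad\mathbb Eg\le e^{9d\delta}\Big(\mathbb P\Big(\sum_iX_i>a\Big)+9de^{-\ell}\Big).$$
Afterwards $g$ can be evaluated in time $O(n)$. If $\mathbb Eg>0$, the law with density $g/\mathbb Eg$ relative to $G^{\otimes n}$ can be sampled in time $O(n)$.

Note that this set-up time depends only polylogarithmically on $n$.

*Proof.* *The tree.* Consider the binary tree whose root has size $n$, and in which a node of size $k\ge2$ has children of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Write $|v|$ for the size of node $v$. At depth $j$, only the sizes $\lfloor n/2^j\rfloor$ and $\lceil n/2^j\rceil$ can occur. So there are at most $d$ distinct sizes. The numbers $N_k$ of nodes of size $k$ can be computed level by level, without building the tree. Distinct nodes of equal size have disjoint sets of leaves.

At the $i$th leaf $v$, put $X_v=X_i$. At an internal node $v$ with children $v',v''$, put $X_v=Z_{v'}+Z_{v''}$. In both cases let
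$$Z_v=\rho_{|v|}(X_v).$$
The maps $\rho_k$ are defined in increasing order of $k$. The $N_k$ variables $X_v$ with $|v|=k$ are i.i.d. Applying Lemma 3 to them, with $N=N_k$, defines $\rho_k,\xi_k,c_k,W_k$, and also $\lambda_k$ when $W_k\not\equiv0$.

Each $Z_v$ has $\tilde O(\ell/\delta^2)$ atoms. So the law of each internal $X_v$ can be listed and sorted in time $\tilde O(\ell^2/\delta^4)$. Its quantiles and the constant $c_k$ are computed from this list. This is done once per size, which gives the stated set-up time.

*The envelope.* For each occurring size $k$, let $\mathcal F_k$ be the set of nodes of size at most $k$ whose parent, if there is one, has size greater than $k$. Their leaf sets partition the leaves. Define
$$V_0=\sum_iX_i,\qquad V_k=\sum_{v\in\mathcal F_k}Z_v-\sum_{j\le k}c_j,$$
where $j$ runs over occurring sizes. Let $k^-$ be the occurring size preceding $k$, with $1^-=0$. For $k\ge2$, the set $\mathcal F_{k^-}$ is obtained from $\mathcal F_k$ by replacing each node of size $k$ by its children. Hence, for every occurring $k$,
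$$V_{k^-}=\sum_{|v|=k}X_v+B_k,\qquad V_k=\sum_{|v|=k}\rho_k(X_v)-c_k+B_k,$$
with $B_k$ independent of $(X_v)_{|v|=k}$.

By Lemma 3, $V_k\preceq_8V_{k^-}$, and $V_{k^-}\le V_k$ whenever $W_k<1$. Define
$$g=\mathbf 1\{V_n>a\}+\sum_kW_k.$$
If $V_0>a$, then either some $W_k\ge1$ or $V_n\ge V_0>a$. In both cases $g\ge1$. The bound on $\mathbb Eg$ follows from $V_n\preceq_{8d}V_0$ and $\sum_k\mathbb EW_k\le de^{-\ell}$.

The expectation is computable. Indeed, $V_n=Z_{\rm root}-\sum_kc_k$, and each nonzero $W_k$ has the product form
$$W_k=e^{\lambda_kc_k}\prod_{|v|=k}e^{-\lambda_k\xi_k(X_v)},\tag{6}$$
with i.i.d. factors.

*Sampling.* The *state* of a leaf $v$ is $X_v$. The state of an internal node $v$ is the pair $(Z_{v'},Z_{v''})$. In both cases the state determines $X_v$ and $Z_v$. Given the state of an internal node, its two subtrees are independent, each conditioned on its own $Z$-value.

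For each size, tabulate the conditional law of the state given each value of $Z_v$. Also tabulate the law of the state reweighted by $e^{-\lambda_k\xi_k(X_v)}$. The alias method [20] samples from a finite table in constant time after linear preprocessing. Thus, given the state or the $Z$-value of $v$, all leaves below $v$ can be sampled recursively in time $O(|v|)$.

Choose one term of $g$ with probability proportional to its expectation.

- For the indicator term, draw $Z_{\rm root}$ conditioned on $V_n>a$ and recurse.
- For the term $W_k$, draw the states of all nodes of size $k$ independently from the reweighted law, and recurse below them. Draw all other leaves independently from $G$. By (6), this is the law weighted by $W_k$.

The resulting mixture has density $g/\mathbb Eg$. Finally, $g$ is evaluated by one upward pass through the $2n-1$ nodes, with $Z_v$ and $\xi_{|v|}(X_v)$ tabulated for each state. ∎

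## 4. Proof of Theorem 1 and the Corollary

In this section and the next, put
$$b=9d+12,\qquad\delta=\varepsilon/(4b).$$

**A fixed value of $\ell$.** Apply Lemma 1 with $\varphi=Q$ and $N=n$. Let $z_{\min}$ and $z_{\max}$ be the extreme knots. Choose $z^*>z_{\max}$ with $z^*+(n-1)z_{\min}>a$, and put $X_i=\min\{\rho(Y_i),z^*\}$. We call this step *capping*. It ensures that
$$\Big\{\sum_iX_i>a\Big\}=\Big\{\sum_i\rho(Y_i)>a\Big\}\supseteq\{S_n>a\}.$$

The law of $X_i$ is found by evaluating $F$ at the knots. Apply Proposition 4 to it and let $\bar p=\mathbb Eg$. Together with Lemma 1, this gives
$$p\le\bar p\le e^{b\delta}(p+be^{-\ell}).\tag{7}$$
The time used is $\tilde O(\sqrt{\ell(n+\ell)}/\delta+\ell^2/\delta^4)$.

**Choosing $\ell$.** Run the construction for $\ell=1,2,4,\dots$ and stop as soon as
$$be^{-\ell}\le\varepsilon\bar p/8.\tag{8}$$
At that point (7) gives
$$p\ge\bar p\,(e^{-\varepsilon/4}-\varepsilon/8)\ge\bar p\,(1-\varepsilon/2)\ge\bar p/(1+\varepsilon).$$
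Since $\bar p\ge p$, the search stops with $\ell\le2\log(8b/(\varepsilon p))=\tilde O(L)$. This proves the bound on the set-up time.

**The trial.** Draw $(X_1,\dots,X_n)$ with density $g/\bar p$. Each value of $X_i$ corresponds to an interval $(z,z']$ between consecutive knots, possibly with an infinite endpoint. Draw $Y_i$ from $F$ conditioned on this interval by setting
$$Y_i=Q\big(F(z)+U_i(F(z')-F(z))\big)$$
with fresh uniform variables. The vector $Y$ then has density $g/\bar p$ relative to $F^{\otimes n}$.

Declare success with probability $\mathbf 1\{S_n>a\}/g$, which is at most $1$. For every Borel set $A\subseteq\mathbb R^n$,
$$\mathbb P(\text{success},\,Y\in A)=\frac1{\bar p}\,F^{\otimes n}\Big(A\cap\Big\{y:\sum_iy_i>a\Big\}\Big).$$
This proves assertions 1 and 2.

**The estimators.** Let $\sigma=p/\bar p\in[1/(1+\varepsilon),1]$. Let $\hat p_T$ be $\bar p$ times the fraction of successes in $T$ independent trials. Let $\hat q_T$ be the number of trials needed for $T$ successes, divided by $T\bar p$. The binomial and negative binomial formulas show that both estimators are unbiased, and that
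$$p^{-2}\operatorname{Var}\hat p_T=\frac{1-\sigma}{\sigma T}\le\frac\varepsilon T,\qquad p^2\operatorname{Var}\hat q_T=\frac{1-\sigma}{T}\le\frac\varepsilon T.$$
The expected number of trials is at most $2T$. This proves Theorem 1. ∎

**Proof of the Corollary.** Take $T=1$ and $\varepsilon=1/\log(n+2)$. By the arithmetic–geometric mean inequality, $\tilde O(\sqrt{nL})\le n+\tilde O(L)$. This gives the first claim. For the second, take $\varepsilon=n^{-1/5}$. The set-up then costs $\tilde O(n^{54/55})=O(n)$. ∎

**Remark (random sums).** The construction extends to the random sums also studied in [1]. Let $N\ge1$ be independent of the steps, with a law we can evaluate and sample conditionally on $N>n$. Put $p=\mathbb P(S_N>a)>0$, and suppose we are given $n$ with $\mathbb P(N>n)\le\varepsilon p/2$.

Construct $\bar p_k$ for all $k\le n$, with common $b,\delta,\ell$. The sum $\sum_{k\le n}\mathbb P(N=k)\bar p_k$ satisfies (7) with $p$ replaced by $\mathbb P(S_N>a,N\le n)\ge p/2$. Apply the stopping rule (8) to this sum. For $k>n$, put $\bar p_k=1$ and use direct simulation as the trial.

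Now choose $k$ with probability proportional to $\mathbb P(N=k)\bar p_k$ and run its trial. This is an exact trial with $\bar p\in[p,(1+2\varepsilon)p]$, and it takes time $O(k)$ once $k$ is drawn. The set-up bound is multiplied by $n$.

## 5. Proof of Theorem 2

Fix $\ell$ and apply Lemma 3 directly to $F$, with $N=n$. The only quantity we need and cannot compute exactly is $c=n\mu-h$. If $h=0$, then $c=0$ and we put $\hat c=0$. Otherwise, in the notation of that lemma's proof,
$$\mu=\int_{u_0}^{1-u_0}\rho(Q(v))\,dv-\int_{u_0}^{1-u_0}Q(v)\,dv.$$
The first integral is computed exactly from the values of $F$ at the knots. We estimate the second.

**Stratification.** The range of integration is the union of the intervals $[u,2u]$ and $[1-2u,1-u]$ for $u\in\mathcal U$. On both of these intervals $Q$ takes values in $I_u$. Put
$$k=\Big\lceil\big(288\,n\ell\,\delta^{-2}\log(4\ell/\beta)\big)^{1/3}\Big\rceil.$$
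Cut each interval into $k$ equal parts. Cut it further at the points $F(y)$, where $y$ runs over $k+1$ equally spaced points of $I_u$, endpoints included. This gives at most $2k+1$ cells, each of length at most $u/k$.

On the interior of a cell, $Q$ oscillates by at most $R_u/k$. Indeed, if $Q(v')-Q(v)>R_u/k$, then some grid point $y$ satisfies $Q(v)\le y<Q(v')$. This means $v\le F(y)<v'$, so $v$ and $v'$ are not interior to the same cell.

Choose one uniform point in each cell, independently. Estimate the integral by the sum over cells of the cell length times $Q$ at that point. This estimate is unbiased. The squared ranges of its independent terms sum to at most
$$2\sum_{u\in\mathcal U}u\cdot\frac uk\cdot\frac{R_u^2}{k^2}\le\frac{2s^2}{k^3}\sum_{u\in\mathcal U}u\le\frac{s^2}{k^3}.$$
Let $\hat\mu$ be the resulting estimate of $\mu$. By Hoeffding's inequality and (3),
$$\mathbb P(n|\hat\mu-\mu|>h)\le2\exp\Big(-\frac{k^3\delta^2}{288\,n\ell}\Big)\le\frac{\beta}{2\ell}.$$
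Put $\hat c=n\hat\mu-2h$. With probability at least $1-\beta$, we have $c-2h\le\hat c\le c$ simultaneously for $\ell=1,2,4,\dots$. Fix such an outcome.

**Conclusion.** Lemma 3(c) and Markov's inequality give $\mathbb P(S'-\hat c>a)\ge p-e^{-\ell}$. Parts (b) and (a) give
$$S'-\hat c\ \le\ S'-c+2h\ \preceq_8\ S_n+2h\ \preceq_4\ S_n.$$
Cap the law of $\rho(Y_1)$ for the threshold $a+\hat c$, and apply Proposition 4 at that threshold. The computed number $\bar p=\mathbb Eg$ satisfies
$$p-e^{-\ell}\le\bar p\le e^{b\delta}(p+be^{-\ell}).$$

Double $\ell$ until (8) holds, and return $\bar p$. As before, $\bar p\le(1+\varepsilon)p$. Also $p\le\bar p+e^{-\ell}\le(1+\varepsilon)\bar p$.

Once $be^{-\ell}\le\varepsilon p/16$, we have $\bar p\ge p/2$, so (8) holds. The search therefore ends with $\ell=\tilde O(L)$. Each round uses $\tilde O(k+\ell/\delta^2)$ queries and $\tilde O(k+\ell^2/\delta^4)$ time. ∎

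## 6. Proof of Theorem 3

In both parts the law is indexed by $x\in\{0,1\}^m$. Bit $x_i$ moves one atom within its own interval, and these intervals are disjoint. The masses and the order of the atoms do not depend on $x$. So every query to $F$ or $Q$ can be answered by reading at most one bit of $x$.

### Part 1

Let $m\ge2$, $\kappa=1/(100m^2)$ and $a=7m+1$. For $1\le i\le m$, put an atom of mass $\kappa^{3m+i}/n$ at $3m+i+x_i/2$. Put the remaining mass at $0$. A step is nonzero with probability at most $2\kappa^{3m+1}/n$. In particular, any given $n-2$ steps all vanish with probability at least $1/2$.

Suppose $x=0$. Then $S_n>a$ requires either at least three nonzero steps, or two nonzero steps whose indices satisfy $i+j\ge m+2$. Therefore
$$p\le\frac{(2\kappa^{3m+1})^3}{6}+\frac{m^2}{2}\kappa^{a+1}\le m^2\kappa^{a+1}=\frac{\kappa^a}{100}.$$
Considering exactly two nonzero steps, with indices $2$ and $m$, gives
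$$p\ge\frac12\binom n2n^{-2}\kappa^{a+1}\ge\frac{\kappa^{a+1}}8.$$

If $x$ is the $i$th unit vector, the index pair $(i,m+1-i)$ similarly gives $p\ge\kappa^a/8$. All these instances have $L=O(m\log m)$, so we may take $m$ of order $\Lambda/\log\Lambda$.

The values of $p$ in the two cases differ by a factor greater than $4\ge(1+\varepsilon)^2$. So the algorithm distinguishes $x=0$ from each unit vector. On input $x=0$ it must therefore read each bit with probability at least $1/3$. Hence $q\ge m/3$.

### Part 2

Put $m=\lfloor\frac1{10}(n\Lambda/\varepsilon^2)^{1/3}\rfloor$. If $m<400$, the claim follows from Part 1 after decreasing $c_1$. Assume $m\ge400$. The hypothesis $n\ge\Lambda^2/\varepsilon$ gives $m\le n/(10\Lambda)$.

Let $H_1,\dots,H_n$ be independent and uniform on $\{1,\dots,m\}$, and let $Y_i=2H_i+x_{H_i}$. Write
$$S_n=A+B,\qquad A=2\sum_iH_i,\qquad B=\sum_ix_{H_i},\qquad\theta=n/\sqrt m.$$
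Call $x$ *heavy* if $\sum_jx_j\ge m/2+\sqrt m$, and *light* if $\sum_jx_j\le m/2-\sqrt m$. By Hoeffding's inequality, outside an event of probability at most $e^{-n/(2m)}\le e^{-\Lambda}$,
$$B>n/2+\theta/2\ \text{ for heavy }x,\qquad B\le n/2-\theta/2\ \text{ for light }x.\tag{9}$$

*Choice of threshold.* Let $f_j=\mathbb P(A\ge\mathbb EA+j\theta)$. By symmetry $f_0\ge1/2$, and $f_j=0$ for large $j$. Let $j\ge0$ be the first index with $f_{j+1}\le e^{-4\varepsilon}f_j$. Minimality and Hoeffding's inequality give
$$\tfrac12e^{-4\varepsilon j}\le f_j\le\exp\big(-j^2n/(2m^3)\big).$$
With $y=\varepsilon j$, this implies $500y^2/\Lambda\le4y+1$. Hence
$$y\le\Lambda/125+\sqrt{\Lambda/500}\le\Lambda/16,$$
and so $f_j\ge\frac12e^{-\Lambda/4}$. Since $\varepsilon\ge e^{-\Lambda/4}$, for $\Lambda\ge16$ we obtain
$$e^{-\Lambda}\le\varepsilon f_j/1000.\tag{10}$$

Set $a=\mathbb EA+j\theta+n/2+\theta/2$, which does not depend on $x$. By (9),
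$$p\ge f_j-e^{-\Lambda}\ \text{ for heavy }x,\qquad p\le f_{j+1}+e^{-\Lambda}\ \text{ for light }x.$$

To ensure $L\le\Lambda$, mix the step law with an atom at $a+2m+2$ of mass $w$, where $(1-w)^n=1-e^{-\Lambda}$. This replaces $p$ by $p+(1-p)e^{-\Lambda}$, which is at least $e^{-\Lambda}$. By (10), the new probabilities satisfy
$$p\ge e^{-\varepsilon/2}f_j\ \text{ for heavy }x,\qquad p\le e^{-3\varepsilon}f_j\ \text{ for light }x.$$
The ratio of these bounds exceeds $(1+\varepsilon)^2$. So the algorithm distinguishes heavy from light strings with probability at least $2/3$.

*Counting queries.* Draw the bits independently, either all with mean $1/2+5/\sqrt m$ or all with mean $1/2-5/\sqrt m$. By Chebyshev's inequality, $x$ is heavy in the first case, and light in the second, with probability at least $63/64$. So the two laws of the algorithm's transcript have total variation distance at least $1/4$.

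Each newly read bit contributes at most $(10/\sqrt m)^2/(3/16)\le600/m$ to their Kullback–Leibler divergence. The chain rule and Pinsker's inequality give $1/16\le300q/m$. Thus $q\ge m/4800$. ∎
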